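\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ket}[1]{{| #1 \rangle}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GS}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Relations in combinatorial modules]
{Relations in combinatorial quantum toroidal $\gl_2$ modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jimbo and Mukhin which builds tame modules of the quantum toroidal $\gl_2$ algebra out of configurations of colored boxes. The explicit matrix coefficients are used in one relation only, the commutator of $E$ and $F$. The quadratic and Serre relations then follow, with no analysis of cases, because the $\ell$-weights have simple poles. One of the five assumptions of the theorem turns out to be redundant.
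\end{abstract}
\maketitle

\section{Introduction}
It is often easier to guess formulas for a representation than to prove that they satisfy the relations. This is so for tame modules of quantum toroidal algebras, in which the Cartan currents are diagonalizable with simple joint spectrum. Typically the eigenvectors are labeled by configurations of colored boxes, the currents $F_i(z)$ and $E_i(z)$ add and remove one box, and the action is known once a number is attached to each such move.

This note concerns the main theorem of Jimbo and Mukhin \cite[Theorem 3.5]{JM}. In type $\gl_2$, it prescribes these numbers and asserts that, under five assumptions, the result is an irreducible module. The proof in \cite{JM} goes through the relations one matrix coefficient at a time, and the main burden is the quartic Serre relations. Four boxes in general position give sums of $24$ terms, which vanish by an identity of rational functions. When the boxes touch, some terms are absent and the identity may become singular, so the arrangements have to be examined separately. One of them is worked out in \cite{JM}, and the others are left to the reader.

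\medskip

In our proof these arrangements never appear. There are three steps.
\begin{itemize}
\item The relation for $[E_i(z),F_j(w)]$ is checked directly. It involves at most two boxes.
\item Suppose that an expression $X$ in the currents $F_i$ satisfies the identity of rational functions required for boxes in general position. By induction on its length, $X$ commutes with the currents $E_i$. If $X$ were non-zero, it could therefore be applied indefinitely, and this would create multiple poles in the $\ell$-weights. Hence $X=0$, see Proposition \ref{key prop}.
\item For the quadratic relations the required identity is immediate. For the Serre relations it says that a $3\times 3$ determinant with dependent columns is zero.
\end{itemize}
We also prove two facts which are used in \cite{JM} with little comment: two boxes that can be added separately can be added together, and the prescribed numbers are non-zero. Along the way, assumption (A4) of \cite{JM} is deduced from the other four.

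\medskip

Let us indicate the related work and the sources of the ideas. The basic tame modules were obtained from tensor products in \cite{FJMM}. Recently Freitas and Mukhin \cite{FM} classified the irreducible thin locally finite modules in type $\gl_n$, and constructed them both inside tensor products and by explicit coefficients modeled on \cite{JM}. They work with particular sets of states, those coming from chain configurations, and present the case $n\geq 3$, where the Serre relations are cubic.

Our operators $e_x,f_x$ are the $\ell$-root operators of Young \cite{Y}. Proving a relation among lowering operators by commuting it with raising operators is a classical device for highest weight modules, see \cite{K}, \cite{L}. The hypothesis of Proposition \ref{key prop} expresses a relation in a Feigin--Odesskii shuffle algebra, see \cite{E}, and the action of shuffle algebras on highest $\ell$-weight modules is known, see \cite{GLY}, \cite{N1}, \cite{N2}. What we add is that simplicity of poles can replace the highest $\ell$-weight vector. Identities of the kind behind the Serre relations appear in \cite{J}, \cite{DJ}. Our determinant is expanded in the same way as the one defining Macdonald's difference operators \cite[Section VI.3]{M}. No result of these works is assumed below.

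\medskip

The text is arranged as follows. Section \ref{sec:setting} recalls the algebra and the construction, and states the result, Theorem \ref{main thm}. Section \ref{sec:proof} contains the proof.

\section{Quantum toroidal $\gl_2$ algebra and combinatorial modules}\label{sec:setting}
Throughout, $q,d\in\C^\times$ satisfy $q^kd^l\neq1$ for all integers $(k,l)\neq(0,0)$, and $q_1=q^{-1}d$, $q_2=q^2$, $q_3=q^{-1}d^{-1}$. Complex powers are taken with fixed logarithms of $q$ and $d$. We write $[A,B]_p=AB-pBA$, $[r]=(q^r-q^{-r})/(q-q^{-1})$, $[r]!=[1]\cdots[r]$, and $\delta(z)=\sum_{k\in\Z}z^k$.

\subsection{The algebra $\E$}
For $i,j\in\Z/2\Z$, let $g_{ij}(z,w)$ be $z-q_2w$ if $i=j$ and $(z-q_1w)(z-q_3w)$ if $i\neq j$. The algebra $\E$ is generated by the coefficients of
\begin{gather*}
E_i(z)=\sum_{k\in\Z}E_{i,k}z^{-k},\qquad F_i(z)=\sum_{k\in\Z}F_{i,k}z^{-k},\\
K_i^\pm(z)=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Bigr),
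\end{gather*}
and a split central element, which will act by $1$. The currents $K_i^\pm(z)$ all commute, and
\begin{align}
(-1)^{i+j}g_{ij}(z,w)K_i^\pm(z)E_j(w)+g_{ij}(w,z)E_j(w)K_i^\pm(z)&=0,\label{KE}\\
(-1)^{i+j}g_{ij}(w,z)K_i^\pm(z)F_j(w)+g_{ij}(z,w)F_j(w)K_i^\pm(z)&=0,\label{KF}\\
[E_i(z),F_j(w)]-\frac{\delta_{i,j}}{q-q^{-1}}\,\delta(z/w)\bigl(K_i^+(w)-K_i^-(z)\bigr)&=0,\label{EF}\\
(-1)^{i+j}g_{ij}(z,w)E_i(z)E_j(w)+g_{ij}(w,z)E_j(w)E_i(z)&=0,\label{EE}\\
(-1)^{i+j}g_{ij}(w,z)F_i(z)F_j(w)+g_{ij}(z,w)F_j(w)F_i(z)&=0,\label{FF}\\
\Sym_{z_1,z_2,z_3}[E_i(z_1),[E_i(z_2),[E_i(z_3),E_{i+1}(w)]_{q^2}]]_{q^{-2}}&=0,\label{SE}\\
\Sym_{z_1,z_2,z_3}[F_i(z_1),[F_i(z_2),[F_i(z_3),F_{i+1}(w)]_{q^2}]]_{q^{-2}}&=0.\label{SF}
\end{align}
A joint eigenvalue of the currents $K_i^\pm(z)$ is an $\ell$-weight. A module is tame if it has an eigenbasis with distinct $\ell$-weights.

\subsection{Points}
By a point we mean a pair $x=(i,z)$ of a color $i\in\Z/2\Z$ and a position $z\in\C^\times$. We view a pair of rational functions $\phi=(\phi^0,\phi^1)$ as a function of a point, $\phi(x)=\phi^i(z)$, and set
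\[
R_x(\phi)=\frac{1}{q-q^{-1}}\res_{u=z}\phi^i(u)\frac{du}{u}.
\]
We call $\phi$ balanced if each $\phi^i$ is regular at $0$ and $\infty$, and $\phi^i(0)\phi^i(\infty)=1$.

Let $\omega(t)=t-d-d^{-1}+t^{-1}$. For $x=(i,z)$ and $y=(j,w)$, define
\begin{alignat*}{3}
\zeta(x,y)&=\frac{q^{-1}z-qw}{z-w},\qquad&
\ga(x,y)&=\frac{z-q_2w}{q_2z-w}&&(i=j),\\
\zeta(x,y)&=\omega(qz/w),&
\ga(x,y)&=\frac{(z-q_1w)(z-q_3w)}{(q_1z-w)(q_3z-w)}\qquad&&(i\neq j).
\end{alignat*}
Since $\omega(qz/w)=q(z-q_1w)(z-q_3w)/(zw)$, we have
\begin{equation}\label{gamma}
\ga(x,y)=\frac{\zeta(x,y)}{\zeta(y,x)}=-(-1)^{i+j}\frac{g_{ij}(z,w)}{g_{ij}(w,z)},
\qquad \ga(x,y)\ga(y,x)=1,\qquad \ga(x,x)=-1.
\end{equation}
The function $\ga_y=\ga(\,\cdot\,,y)$ is balanced. In \cite{JM} it is denoted by $A_{j,w}^{-1}$.

We say that $x$ and $y$ are \emph{linked} if $x$ is a zero or a pole of $\ga_y$. This relation is symmetric, since $x$ is a zero of $\ga_y$ exactly when $y$ is a pole of $\ga_x$. No point is linked with itself.

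\subsection{The construction of tame $\E$-modules}
We follow \cite[Section 3.3]{JM}. A box $\Box$ has a color $i$ and coordinates $(n_1,n_2,n_3)\in\C^3$. It sits at the point $x(\Box)=(i,q_1^{-n_1}q_2^{-n_2}q_3^{-n_3})$. Two boxes are linked if their points are. We say that $\Box'$ covers $\Box$ if its coordinates are obtained from those of $\Box$ by increasing one of them by $1$.

We are given a totally ordered set of boxes, each declared either positive or negative. On boxes whose coordinates differ by integers the order is lexicographic, and the color alternates with $n_1$ and $n_3$ and does not depend on $n_2$. All we use from these conventions is the following:
\begin{equation}\label{cover}
\text{if $\Box'$ covers $\Box$, then $\Box'>\Box$ and the two boxes are linked.}
\end{equation}

Let $S$ be a collection of finite sets of boxes, called states, with $\emptyset\in S$. Let $\la^+$ and $\la^-$ be the sets of positive and negative boxes of a state $\la$. To \emph{add} a box to $\la$ means to insert a new positive box or to delete a negative one. To \emph{remove} a box is the inverse operation. The results are denoted by $\la+\Box$ and $\la-\Box$. A box is concave for $\la$ if $\la+\Box$ is defined and belongs to $S$, and convex if the same holds for $\la-\Box$. A \emph{move} is the addition of a concave box or the removal of a convex one. We call $S$ connected if every state can be reached from $\emptyset$ by moves. This holds for the connected sets of \cite{JM}.

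Let $\Psi$ be a balanced pair of rational functions. The $\ell$-weight of a state is
\[
\phi_\la=\Psi\prod_{\Box'\in\la^+}\ga_{x(\Box')}\prod_{\Box'\in\la^-}\ga_{x(\Box')}^{-1},
\qquad\text{so that}\qquad \phi_{\la\pm\Box}=\phi_\la\,\ga_{x(\Box)}^{\pm1}.
\]
Let $P_{\la,<\Box}$ and $P_{\la,>\Box}$ be the products of those factors $\ga_{x(\Box')}^{\pm1}$ of $\phi_\la$ for which $\Box'<\Box$ and $\Box'>\Box$, respectively. The assumptions are as follows.
\begin{itemize}
\item[(A1)] Different states have different $\ell$-weights.
\item[(A2)] All poles of all $\phi_\la$ are simple.
\item[(A3)] The boxes which are concave or convex for $\la$ correspond bijectively, under $\Box\mapsto x(\Box)$, to the poles of $\phi_\la$.
\item[(A4)] For such a box, $P_{\la,>\Box}$ is regular at $x(\Box)$ if $\Box$ is positive, and $P_{\la,<\Box}$ is regular at $x(\Box)$ if $\Box$ is negative.
\item[(A5)] If $\Box$ is concave for $\la$, and $\Box'$ is concave for $\la+\Box$ but not for $\la$, then $\Box'$ covers $\Box$.
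\end{itemize}
In \cite{JM}, (A5) includes a companion condition on convex boxes, which we do not need.

For a box $\Box$ at $x$ which is concave or convex for $\la$, set
\begin{equation}\label{ab}
(a_{\la,\Box},\,b_{\la,\Box})=
\begin{cases}
\bigl(P_{\la,>\Box}(x),\ R_x(\Psi P_{\la,<\Box})\bigr)&\text{if $\Box$ is positive},\\[2pt]
\bigl(-R_x(\Psi P_{\la,>\Box}),\ P_{\la,<\Box}(x)\bigr)&\text{if $\Box$ is negative}.
\end{cases}
\end{equation}
Define operators on $V=\bigoplus_{\la\in S}\C\ket{\la}$ by
\[
f_x\ket{\la}=a_{\la,\Box}\ket{\la+\Box},\qquad
e_x\ket{\la}=b_{\la,\Box}\ket{\la-\Box},\qquad
h_x\ket{\la}=R_x(\phi_\la)\ket{\la}.
\]
Here $\Box$ is the concave, respectively convex, box at $x$, and the result is zero if there is no such box. Finally, let
\begin{equation}\label{action}
F_i(z)=\sum_{p}\delta(z/p)f_{(i,p)},\qquad E_i(z)=\sum_p\delta(z/p)e_{(i,p)},\qquad
K_i^\pm(z)\ket{\la}=\phi_\la^i(z)\ket{\la},
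\end{equation}
where $\phi^i_\la(z)$ is expanded in powers of $z^{\mp1}$. By (A3), the sums are finite on each $\ket{\la}$.

\begin{thm}\label{main thm}
Suppose that $S$ is connected and that {\rm (A1), (A2), (A3), (A5)} hold. Then {\rm (A4)} holds as well, and \eqref{action} defines on $V$ the structure of a tame irreducible $\E$-module.
\end{thm}

\begin{rem}\label{Psi rem}
As printed, \cite{JM} groups $\Psi$ with $P_{\la,<\Box}$ for negative boxes too, both in (A4) and in the coefficients. With that reading, (A4) forces all states to consist of positive boxes. Indeed, if some state contains a negative box, then the proof of Lemma \ref{order lem} gives a sequence of moves from $\emptyset$ which begins with the removal of a negative box $\Box$. By (A3), $\Psi P_{\emptyset,<\Box}=\phi_\emptyset$ then has a pole at $x(\Box)$.

For positive boxes, \eqref{ab} is exactly the formula of \cite{JM}. So Theorem \ref{main thm} contains the theorem as printed. Our placement of $\Psi$ also admits negative boxes, as the vector and relaxed Verma examples of \cite{JM} require.
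\end{rem}

\section{The proof of Theorem \ref{main thm}}\label{sec:proof}

\subsection{Adding and removing boxes}
We first observe that a change of $\ell$-weight cannot be repeated forever.

\begin{lem}\label{ray lem}
Let $\rho=\prod_y\ga_y^{m_y}$ be a non-empty finite product over distinct points, with non-zero integer exponents, and let $\la\in S$. For large $k$, no state has $\ell$-weight $\phi_\la\rho^k$.
\end{lem}
\begin{proof}
Choose $y=(j,w)$ in the product so that no point of the product has position $wq^rd^s$ with $r,s\in\Z$, $r>0$. Then $(j,q^2w)$ is linked with $y$ and with no other point of the product. Hence $\rho^j$ is not constant. Being balanced, it has a pole in $\C^\times$. For large $k$ this is a multiple pole of $\phi_\la\rho^k$, which (A2) forbids.
\end{proof}

\begin{lem}\label{square lem}
Let $\Box\neq\Box'$ be both concave or both convex for $\la$. Then they are not linked, and $\la+\Box+\Box'$, respectively $\la-\Box-\Box'$, is a state.
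\end{lem}
\begin{proof}
By (A3), the points $x$, $y$ of $\Box$, $\Box'$ are distinct poles of $\phi_\la$. If they were linked, we could name the boxes so that $y$ is a pole of $\ga_x$ in the concave case, and a zero in the convex case. Then $\phi_{\la\pm\Box}$ would have a double pole at $y$.

Consider the states whose $\ell$-weights have poles at both $x$ and $y$. By (A3), each of them admits a unique move $s_x$ at $x$ and a unique move $s_y$ at $y$. Since $\ga_x$ and $\ga_y$ are finite and non-zero at both points, $s_x$ and $s_y$ are involutions of this set of states.

In the walk $\la,\ s_x\la,\ s_ys_x\la,\dots$, additions and removals cannot alternate forever, by Lemma \ref{ray lem} with $\rho=(\ga_x/\ga_y)^{\pm1}$. So the walk passes, in one direction or the other, through states $\nu$, $\nu+\Box_1$, $\nu+\Box_1+\Box_2$, where one of $\Box_1,\Box_2$ is at $x$ and the other at $y$. These boxes are not linked, so $\nu+\Box_2$ is a state by (A5) and \eqref{cover}. The four states are permuted by $s_x$ and $s_y$. Hence $\la$ is one of them and $\{\Box_1,\Box_2\}=\{\Box,\Box'\}$, which gives the claim.
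\end{proof}

\begin{lem}\label{order lem}
Let $\Box$ be concave or convex for $\la$, and let $\Box'\in\la$ be linked with $\Box$. Then $\Box'<\Box$ if $\Box$ is positive, and $\Box'>\Box$ if $\Box$ is negative.
\end{lem}
\begin{proof}
Two consecutive moves with different boxes can be interchanged, and their boxes are not linked, in the following situations.
\begin{itemize}
\item[(a)] One is an addition and the other is a removal.
\item[(b)] Both are additions and the larger box comes first, or both are removals and the smaller box comes first.
\end{itemize}
For (a), apply Lemma \ref{square lem} to the state between the moves. For two additions as in (b), both boxes are concave for the initial state by (A5) and \eqref{cover}, and Lemma \ref{square lem} applies again. For two removals, read the moves backwards.

Deleting $\Box$ if necessary, assume that $\Box\notin\la$. Take a shortest sequence of moves from $\emptyset$ to $\la$. Neighboring moves in a shortest sequence have different boxes, so by (a) the additions can be shuffled through the removals at will. Hence no box is both added and removed, since these two moves could be made neighbors. Thus the sequence has exactly one move for each box of $\la$, and no others.

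Append the move which inserts $\Box$, and sort the sequence using (a) and (b). If $\Box$ is positive, put the additions first, in increasing order. If $\Box$ is negative, put the removals first, in decreasing order. Linked boxes are never interchanged, so $\Box'$ still precedes $\Box$.
\end{proof}

By Lemma \ref{order lem}, the products evaluated at $x$ in \eqref{ab} have no factor with a zero or a pole there. This proves (A4). These products are the same for $\nu$ and $\nu+\Box$. Moreover, $\Psi P_{\nu,<\Box}P_{\nu,>\Box}$ equals $\phi_\nu$ for positive $\Box$ and $\phi_{\nu+\Box}$ for negative $\Box$. As $x$ is a simple pole and $\ga(x,x)=-1$, for either sign we obtain
\begin{equation}\label{product}
a_{\nu,\Box}\,b_{\nu+\Box,\Box}=R_x(\phi_\nu)=-R_x(\phi_{\nu+\Box})\neq0 .
\end{equation}
In particular, every move has a non-zero coefficient.

\subsection{The relations involving Cartan currents}
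The currents $K_i^\pm(z)$ are diagonal, and their constant terms are mutually inverse because $\phi_\la$ is balanced. Relations \eqref{KE} and \eqref{KF} follow from $\phi_{\la+\Box}=\phi_\la\ga_{x(\Box)}$ and \eqref{gamma}. By (A2) and partial fractions,
\[
K_i^+(z)-K_i^-(z)=(q-q^{-1})\sum_p\delta(z/p)\,h_{(i,p)}.
\]
So \eqref{EF} amounts to the following lemma.

\begin{lem}\label{ef lem}
We have $[e_x,f_y]=\delta_{x,y}h_x$.
\end{lem}
\begin{proof}
Let $x=y$. If $x$ is not a pole of $\phi_\la$, both sides kill $\ket{\la}$. Otherwise $\la$ admits exactly one move at $x$, and the claim is \eqref{product}.

Let $x\neq y$, and suppose that $e_xf_y\ket{\la}$ or $f_ye_x\ket{\la}$ is non-zero. Lemma \ref{square lem}, applied to the intermediate state, gives four states $\nu$, $\la=\nu+\Box$, $\nu+\Box'$, $\la+\Box'$, with $\Box$ at $x$ and $\Box'$ at $y$. Then
\[
e_xf_y\ket{\la}=a_{\nu+\Box,\Box'}\,b_{\la+\Box',\Box}\ket{\nu+\Box'},\qquad
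f_ye_x\ket{\la}=a_{\nu,\Box'}\,b_{\la,\Box}\ket{\nu+\Box'}.
\]
By \eqref{ab}, the ratios $a_{\nu+\Box,\Box'}/a_{\nu,\Box'}$ and $b_{\la+\Box',\Box}/b_{\la,\Box}$ are both $1$ if $\Box<\Box'$. They are $\ga(y,x)$ and $\ga(x,y)$ if $\Box>\Box'$. In either case their product is $1$.
\end{proof}

\subsection{The quadratic and Serre relations}
We make no further use of the values \eqref{ab}. We need only Lemma \ref{ef lem} and the fact that $f_x$ and $e_x$ perform the moves with non-zero coefficients.

\begin{prop}\label{key prop}
Let $y_k=(i_k,p_k)$, $k=1,\dots,n$, be arbitrary points, not necessarily distinct, and let $x_k=(i_k,z_k)$ with variables $z_k$. Let $c_\sigma(z_1,\dots,z_n)$, $\sigma\in\GS_n$, be rational functions regular at $p=(p_1,\dots,p_n)$, such that
\begin{equation}\label{shuffle}
\sum_{\sigma\in\GS_n}c_\sigma(z_1,\dots,z_n)\prod_{k<l}\zeta(x_{\sigma(k)},x_{\sigma(l)})=0
\end{equation}
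as a rational function. Then the operator $X=\sum_{\sigma}c_\sigma(p)\,f_{y_{\sigma(1)}}\cdots f_{y_{\sigma(n)}}$ is zero.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial.

First we show that $X$ commutes with every $e_y$. By Lemma \ref{ef lem}, $[e_y,X]=\sum_{k:\,y_k=y}X_k$, where $X_k$ is obtained by replacing the factor with index $k$ by $h_{y_k}$ in each term of $X$. By symmetry, it suffices to show that $X_n=0$.

Regard $\sigma$ as the word $\sigma(1)\cdots\sigma(n)$. Let $\sigma'\in\GS_{n-1}$ be this word with the letter $n$ deleted, and let $J_\sigma$ be the set of letters to the right of $n$. Set
\[
X'(u)=\sum_{\sigma\in\GS_n}c_\sigma(p_1,\dots,p_{n-1},u)
\Bigl(\prod_{l\in J_\sigma}\ga\bigl((i_n,u),y_l\bigr)\Bigr)
f_{y_{\sigma'(1)}}\cdots f_{y_{\sigma'(n-1)}}.
\]
Dividing \eqref{shuffle} by $\prod_{l<n}\zeta(x_l,x_n)$, we get
\[
\sum_{\sigma\in\GS_n}c_\sigma(z_1,\dots,z_n)
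\Bigl(\prod_{l\in J_\sigma}\ga(x_n,x_l)\Bigr)
\prod_{k<l<n}\zeta(x_{\sigma'(k)},x_{\sigma'(l)})=0.
\]
Put $z_n=u$ and collect the terms with the same $\sigma'$. For all but finitely many $u\in\C^\times$, this is an identity of the form \eqref{shuffle} in $n-1$ variables, with coefficients regular at $(p_1,\dots,p_{n-1})$. By induction, the rational function $X'(u)$ is zero. On the other hand,
\[
X_n\ket{\la}=\frac{1}{q-q^{-1}}\res_{u=p_n}\phi_\la^{i_n}(u)\,X'(u)\ket{\la}\,\frac{du}{u}.
\]
To see this, compare the terms with a given $\sigma$. If the product of the $n-1$ operators $f$ kills $\ket{\la}$, both terms vanish. Otherwise, $h_{y_n}$ acts on a state of $\ell$-weight $\phi_\la\prod_{l\in J_\sigma}\ga_{y_l}$. By (A2), this function has at most a simple pole at $y_n$, so $c_\sigma$ comes out of the residue as $c_\sigma(p)$ and the terms agree. Thus $X_n=0$.

Now suppose that $X\ket{\la}\neq0$. By (A1), this vector is a multiple of a single $\ket{\mu}$, where $\phi_\mu=\phi_\la\rho$ and $\rho=\ga_{y_1}\cdots\ga_{y_n}$. The state $\mu$ is obtained from $\la$ by $n$ additions. Undoing them, we find a product $Y$ of operators $e_y$ such that $YX\ket{\la}=t\ket{\la}$ with $t\neq0$. Since $X$ and $Y$ commute,
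\[
Y^kX^k\ket{\la}=t^k\ket{\la}\neq0\qquad\text{for all }k\geq 1.
\]
So $\phi_\la\rho^k$ is the $\ell$-weight of a state for all $k$, contrary to Lemma \ref{ray lem}.
\end{proof}

If the $c_\sigma$ are polynomials, then $\sum_\sigma c_\sigma F_{i_{\sigma(1)}}(z_{\sigma(1)})\cdots F_{i_{\sigma(n)}}(z_{\sigma(n)})$ is the sum over all $p$ of the corresponding operators $X$ multiplied by $\prod_k\delta(z_k/p_k)$. Therefore, to prove \eqref{FF} and \eqref{SF}, it is enough to check \eqref{shuffle} for their coefficients. For \eqref{FF} this is the first formula in \eqref{gamma}.

\begin{lem}\label{Serre lem}
The coefficients of \eqref{SF} satisfy \eqref{shuffle}.
\end{lem}
\begin{proof}
By homogeneity, let $w=1$. Let $x_k=(i,z_k)$, $k=1,2,3$. Up to a common factor, each product in \eqref{SF} with $r$ currents to the right of $F_{i+1}(w)$ has coefficient $(-1)^r[3]!/([r]!\,[3-r]!)$. Put $\ep_k=1$ if $F_i(z_k)$ is to the left of $F_{i+1}(w)$, and $\ep_k=-1$ otherwise. We sum over the orderings on each side using
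\[
\sum_{\sigma\in\GS_r}\prod_{k<l}\zeta(x_{\sigma(k)},x_{\sigma(l)})=[r]!,
\]
see \cite[III, (1.4)]{M}. (The sum is a skew-symmetric polynomial divided by the Vandermonde determinant of the same degree. So it is a constant, which is found by taking $|z_1|\gg\dots\gg|z_r|$.) The left hand side of \eqref{shuffle} becomes $[3]!$ times
\[
T=\sum_{\ep\in\{\pm1\}^3}\ \prod_{k=1}^3\ep_k\,\omega(q^{\ep_k}z_k)
\prod_{\ep_k=1,\ \ep_l=-1}\frac{q^{-1}z_k-qz_l}{z_k-z_l}.
\]
Let $\Delta(z_1,z_2,z_3)=\det(z_k^m)=(z_1z_2z_3)^{-1}\prod_{k<l}(z_l-z_k)$, with rows $k=1,2,3$ and columns $m=-1,0,1$. The last product in $T$ equals $\Delta(q^{-\ep_1}z_1,q^{-\ep_2}z_2,q^{-\ep_3}z_3)/\Delta(z_1,z_2,z_3)$. By linearity in the rows,
\[
\Delta(z_1,z_2,z_3)\,T=\det\Bigl(\omega(qz_k)\,(q^{-1}z_k)^m-\omega(q^{-1}z_k)\,(qz_k)^m\Bigr).
\]
Combine the columns with the coefficients $1,\,-d-d^{-1},\,1$ of $\omega$. In row $k$ the result is $\omega(qz_k)\omega(q^{-1}z_k)-\omega(q^{-1}z_k)\omega(qz_k)=0$. Hence $T=0$.
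\end{proof}

This proves \eqref{FF} and \eqref{SF}. Now take transposes in the basis $\ket{\la}$. The operator $e_x^{\sf T}$ adds a box, $f_x^{\sf T}$ removes one, both with non-zero coefficients, and $[f_x^{\sf T},e_y^{\sf T}]=\delta_{x,y}h_x$. So the argument of this subsection shows that the currents $E_i(z)^{\sf T}$ satisfy \eqref{FF} and \eqref{SF}. Transposing back gives \eqref{EE} and \eqref{SE}, up to an overall sign.

Thus $V$ is an $\E$-module. Assumption (A1) says that it is tame, and implies that every non-zero submodule contains some $\ket{\la}$. All moves have non-zero coefficients and $S$ is connected, so such a submodule is the whole of $V$. Theorem \ref{main thm} is proved.

\end{document}
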